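\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amsthm}
\usepackage{harvard}

\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{proposition}{Proposition}

\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vR}{\boldsymbol{R}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vY}{\boldsymbol{Y}}
\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\fs}{\boldsymbol{f}^{\mathrm{s}}}
\newcommand{\fe}{\boldsymbol{f}^{\mathrm{e}}}
\newcommand{\tmin}{\tau_{\mathrm{min}}}
\newcommand{\tmax}{\tau_{\mathrm{max}}}

\begin{document}

\title[]{On the size of the self-force and on run-away solutions in Bopp-Podolsky electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
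In Bopp-Podolsky electrodynamics, with length parameter $\ell$, the self-force on a point charge $q$ is an integral over the particle's past. Gratus, Perlick and Tucker proved that it is finite for worldlines that are bounded away from the past light-cone, and they asked whether the equation of motion is free of run-away solutions. We prove a Lorentz invariant inequality: along a timelike worldline, the proper-time integral of the modulus of the self-force is at most $5q^2/(2\ell)$ times that of the acceleration. We then apply it to the exact nonlinear equation of motion. If the bare mass satisfies $m\ge 5q^2/(2\ell)$, the particle returns to uniform motion after an arbitrary external force of finite total impulse. For every $m>0$ the same is true for arbitrary disturbances along a straight line and for small disturbances in three dimensions, and a free particle that is asymptotically inertial in the past never accelerates. For $-q^2/(2\ell)<m<0$, by contrast, we construct a force-free solution that emerges from rest and never returns to uniform motion. We also find the critical exponent for the rate at which a worldline may approach the past light-cone without the self-force diverging.
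\end{abstract}

\section{Introduction}\label{sec:intro}

A classical equation of motion for a charged particle should pass a simple test. A particle that is pushed for a while and then left alone should end up in uniform motion, and a particle that is never pushed should never leave uniform motion. The Abraham-Lorentz-Dirac equation \cite{Dirac1938} fails this test because of its run-away solutions. For suitable rigid extended charges with positive bare mass, relaxation of the acceleration can be deduced from the finiteness of the radiated energy, see \citeasnoun{KomechSpohn2000} and \citeasnoun{Spohn2004}.

The higher-order electrodynamics of \citeasnoun{Bopp1940}, \citeasnoun{LandeThomas1941} and \citeasnoun{Podolsky1942} allows one to keep the charge pointlike. It contains a length $\ell$, and a charge $q$ at rest has the finite field energy $q^2/(2\ell)$. However, the field is the difference of a massless and a massive vector field, and the latter carries negative energy. So conservation of energy does not by itself forbid run-away solutions, even for a positive bare mass $m$.

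The self-force in this theory was evaluated for uniform acceleration by \citeasnoun{Zayats2014}. \citeasnoun{GPT2015} proved that it is finite if the worldline is bounded away from the past light-cone or lies in a timelike plane. They also found a worldline for which it diverges, and they listed the absence of run-away solutions as an open problem. Since then, local well-posedness of the joint initial value problem for fields and particles has been reported by \citeasnoun{Kiessling2019} and \citeasnoun{KTZ2019}. \citeasnoun{Baza2019} derived the self-force from conservation of energy and momentum and proved global existence for a single particle. They left open whether the velocity becomes asymptotically constant. Straight-line motion in a constant field was studied by \citeasnoun{CarleyKiessling2023} and \citeasnoun{McGuiganKiessling2025} with expansions in $1/\ell$ that are suited to short times. The closest earlier result on the run-away problem is due to \citeasnoun{FrenkelSantos1999}. For the linear non-relativistic equation, with positive total mass, they found that run-away modes occur exactly if $m<0$. We are not aware of any result that excludes run-away solutions of the nonlinear equation.

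The aim of this paper is to prove such results, by turning the finiteness of the self-force into an estimate that is uniform over all worldlines. Section~\ref{sec:bp} fixes the notation. In Section~\ref{sec:finite} we sharpen the convergence criterion of \citeasnoun{GPT2015} and prove that the self-force $\fs$ and the 4-acceleration $\va$ satisfy
\begin{equation}\label{eq:intro}
\int_{-\infty}^{\tau_1}|\fs|\,d\tau\;\le\;\frac{5q^2}{2\ell}\int_{-\infty}^{\tau_1}|\va|\,d\tau
\end{equation}
whenever the right-hand side is finite. The reason is that the Lorentz factor which can make the self-force large is also the Jacobian of a natural change of variables. In Section~\ref{sec:weak} we use this observation to control the error of the linear approximation for all times. In Section~\ref{sec:line} we show that straight-line motion has a \emph{positive} conserved energy. Section~\ref{sec:runaway} contains the main results on run-away solutions, Propositions~\ref{prop:main} and~\ref{prop:free}. For positive bare mass, the one case that we do not settle is that of large, non-rectilinear disturbances with $m<5q^2/(2\ell)$. A numerical constant and an existence statement are derived in the Appendix.

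\section{Bopp-Podolsky theory for a point charge}\label{sec:bp}

We work on Minkowski spacetime with metric $\mathrm{diag}(-1,1,1,1)$. Scalar products are denoted by a dot, $|\vX|=\sqrt{\vX\cdot\vX}$ for spacelike $\vX$, and
\[
(\vX\wedge\vY)\cdot\vZ=\vX\,(\vY\cdot\vZ)-\vY\,(\vX\cdot\vZ)\,.
\]
The field equation is $(1-\ell^2\square)\,\partial^bF_{ba}=-4\pi j_a$. We set the speed of light and, until Section~\ref{sec:con}, the length $\ell$ equal to 1. Thus $q^2$ stands for $q^2/\ell$ wherever it is compared with a mass. The letter $C$ denotes positive constants whose value may change from line to line.

A \emph{worldline} is an inextendible future-oriented timelike curve $\vxi(\tau)$, parametrized by proper time $\tau\in\;]\tmin,\tmax[\,$, whose 4-velocity $\vu=\dot{\vxi}$ is locally absolutely continuous. We write $\va=\dot{\vu}$. For $\tau'<\tau$ we abbreviate $\vu=\vu(\tau)$, $\vu'=\vu(\tau')$, $\va'=\va(\tau')$ and
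\begin{equation}
\fl \sigma=\tau-\tau'\,,\qquad \vR=\vxi(\tau)-\vxi(\tau')\,,\qquad \zeta=\sqrt{-\vR\cdot\vR}\,,\qquad \vn=\vR/\zeta\,.
\end{equation}
The chord $\vR$ meets the worldline at hyperbolic angles $\psi$ and $\theta$, where $\cosh\psi=-\vn\cdot\vu$ and $\cosh\theta=-\vn\cdot\vu'$. Differentiating $\zeta^2$ gives
\begin{equation}\label{eq:dzeta}
\frac{\partial\zeta}{\partial\tau}=\cosh\psi\,,\qquad
\frac{\partial\zeta}{\partial\tau'}=-\cosh\theta\,,\qquad\mbox{hence}\quad\zeta\ge\sigma\,.
\end{equation}
Fix $\tau_*<\tau$, let $\vR_*=\vxi(\tau)-\vxi(\tau_*)$, and choose $\lambda>0$ such that $\vR_*-\lambda\vu$ is timelike and future-oriented. For $\tau'<\tau_*$ the vector $\vR-\vR_*$ is also timelike and future-oriented, so
\begin{equation}\label{eq:psibound}
\zeta^2\ge-\vR\cdot\vR_*\ge-\lambda\,\vR\cdot\vu=\lambda\,\zeta\cosh\psi\,.
\end{equation}
By inextendibility, $-\vR\cdot\vu\to\infty$ for $\tau'\to\tmin$. Therefore, at fixed $\tau$, we may use $\zeta\in\;]0,\infty[$ instead of $\tau'$ as a parameter.

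The self-force \cite{Zayats2014,GPT2015,Baza2019} is
\begin{equation}\label{eq:sf}
\fl \fs(\tau)=q^2\int_{\tmin}^{\tau}\frac{J_2(\zeta)}{\zeta^2}\,(\vR\wedge\vu')\cdot\vu\;d\tau'
=q^2\int_0^\infty\frac{J_2(\zeta)}{\zeta}\;W\cdot\vu\;d\zeta\,,\qquad
W=\frac{\vn\wedge\vu'}{\cosh\theta}\,.
\end{equation}
Here $J_k$ are the Bessel functions, which are $O(\zeta^{-1/2})$ at infinity. The integral is understood as the limit of the integrals over $0<\zeta<\zeta_1$ for $\zeta_1\to\infty$. The equation of motion is
\begin{equation}\label{eq:eom}
m\,\va=\fs+\fe\,,
\end{equation}
to be satisfied almost everywhere, with an external force $\fe$ orthogonal to $\vu$. We always assume $m\neq0$ and $q\neq0$. Existence and uniqueness of solutions are recalled in the Appendix.

\begin{definition}\label{def:inertial}
Let $\Theta(\tau_0,\tau_1)=\int_{\tau_0}^{\tau_1}|\va|\,d\tau$. A worldline is \emph{asymptotically inertial in the past} if $\Theta(\tmin,\tau_0)<\infty$, and \emph{asymptotically inertial in the future} if $\Theta(\tau_0,\tmax)<\infty$.
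\end{definition}

The number $\Theta$ is the length of the curve $\vu(\tau)$ in the hyperbolic space of 4-velocities. So if a worldline is asymptotically inertial in the future, $\vu$ converges to a timelike unit vector, and $\tmax=\infty$ by inextendibility. The same holds for the past.

\section{Finiteness and size of the self-force}\label{sec:finite}

If $\vY$ is orthogonal to $\vn$, then $(\vn\wedge\vY)\cdot\vu=\vn\,(\vY\cdot\vu)+\vY\cosh\psi$ is orthogonal to $\vu$ and has the square $|\vY|^2\cosh^2\psi-(\vY\cdot\vu)^2$. Hence
\begin{equation}\label{eq:wedge}
|(\vn\wedge\vY)\cdot\vu|\le|\vY|\cosh\psi\,.
\end{equation}
A worldline is bounded away from the past light-cone, in the sense of \citeasnoun{GPT2015}, if $\psi$ stays bounded for $\zeta\to\infty$. We first determine how far this condition can be relaxed.

\begin{proposition}\label{prop:half}
The self-force integral at $\tau$ converges absolutely if
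\[
\int_1^\infty\zeta^{-3/2}\cosh\psi\;d\zeta<\infty\,.
\]
In particular, $\cosh\psi=O(\zeta^{\nu})$ is sufficient if $\nu<1/2$. It is not sufficient if $\nu=1/2$.
\end{proposition}

\begin{proof}
We have $W=\vn\wedge(\vu'/\cosh\theta-\vn)$. The second factor is orthogonal to $\vn$ and has length $|\tanh\theta|<1$. So $|W\cdot\vu|\le\cosh\psi$ by (\ref{eq:wedge}), which proves convergence. In Example~3 of \citeasnoun{GPT2015} the self-force diverges at the origin. Seen from the origin, that worldline has $n^0=(1+\zeta\coth\zeta)^{1/2}$, so $\cosh\psi=O(\zeta^{1/2})$.
\end{proof}

For the dynamics we need a bound in terms of the acceleration. Let $h(x)=J_1(x)/x$, so that $dh/dx=-J_2(x)/x$, and define
\begin{equation}\label{eq:k}
k(x)=|h(x)|+\int_{\max(x,3)}^\infty\frac{|h(y)|}{y}\,dy\,,\qquad K(x)=\int_x^\infty k(y)\,dy\,.
\end{equation}
By the asymptotic formula for $J_1$, the function $k(x)$ lies between two positive multiples of $(1+x)^{-3/2}$, and $K(x)$ between two positive multiples of $(1+x)^{-1/2}$. We show in the Appendix that
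\begin{equation}\label{eq:K0}
K(0)<5/2\,.
\end{equation}
Integrating (\ref{eq:sf}) by parts, as in \citeasnoun{GPT2015}, produces terms with the acceleration and one term without it. The next proposition removes the latter by an integrating factor.

\begin{proposition}\label{prop:rep}
Assume that
\begin{equation}\label{eq:N}
N(\tau)=\int_{\tmin}^\tau k(\zeta)\,\cosh\psi\;|\va'|\,d\tau'
\end{equation}
is finite. Then the self-force integral at $\tau$ converges, and
\begin{equation}\label{eq:rep}
\fl \fs(\tau)=-q^2\int_{\tmin}^\tau c(\tau,\tau')\,(\vn\wedge\vY)\cdot\vu\;d\tau'\,,\qquad
\vY=\frac{\va'\cosh\theta+(\vn\cdot\va')\,\vu'}{\cosh^2\theta}\,,
\end{equation}
where
\begin{equation}\label{eq:c}
\fl c(\tau,\tau')=\int_\zeta^\infty\frac{J_2(y)}{y}\,w(\zeta,y)\,dy\,,\qquad
w(\zeta,y)=\exp\left(-\int_\zeta^y\frac{dz}{z\cosh^2\theta(z)}\right).
\end{equation}
Here $\theta(z)$ is the value of $\theta$ at $\zeta=z$, for fixed $\tau$. Moreover,
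\begin{equation}\label{eq:bounds}
|c(\tau,\tau')|\le k(\zeta)\,,\qquad |(\vn\wedge\vY)\cdot\vu|\le|\va'|\cosh\psi\,,
\end{equation}
and therefore $|\fs(\tau)|\le q^2N(\tau)$.
\end{proposition}

\begin{proof}
From the definition of $\vY$ we find $\vY\cdot\vn=0$ and
\[
|\vY|^2=\frac{|\va'|^2\cosh^2\theta-(\vn\cdot\va')^2}{\cosh^4\theta}\le|\va'|^2\,.
\]
With (\ref{eq:wedge}) this gives the second inequality in (\ref{eq:bounds}).

Keep $\tau$ fixed and put $\rho=-\vR\cdot\vu'=\zeta\cosh\theta$. Then $W=\vR\wedge\vu'/\rho$ and $\partial\rho/\partial\tau'=-1-\vR\cdot\va'$, so
\begin{equation}\label{eq:ode}
\frac{\partial W}{\partial\tau'}=\frac{\vR\wedge\va'}{\rho}+\frac{(1+\vR\cdot\va')\,\vR\wedge\vu'}{\rho^2}=\frac{W}{\rho}+\vn\wedge\vY\,.
\end{equation}
Let $\tau_y$ be the value of $\tau'$ at which $\zeta=y$. By (\ref{eq:dzeta}), $\partial w(\zeta,y)/\partial\tau'=-w/\rho$. Hence (\ref{eq:ode}) reads $\partial(wW)/\partial\tau'=w\;\vn\wedge\vY$ for $\tau_y<\tau'<\tau$. On this interval $0<w\le1$, and $W\to0$ for $\tau'\to\tau$. Integration gives
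\[
W\big|_{\zeta=y}=-\int_{\tau_y}^\tau w(\zeta,y)\;\vn\wedge\vY\,d\tau'\,.
\]
We insert this into the integral (\ref{eq:sf}), cut off at $\zeta_1$, and interchange the two integrations. The result is (\ref{eq:rep}), restricted to $\zeta<\zeta_1$ and with $c$ replaced by
\begin{equation}\label{eq:ctrunc}
\fl \int_\zeta^{\zeta_1}\frac{J_2(y)}{y}\,w(\zeta,y)\,dy
=h(\zeta)-h(\zeta_1)\,w(\zeta,\zeta_1)-\int_\zeta^{\zeta_1}h(y)\left(-\frac{\partial w}{\partial y}\right)dy\,.
\end{equation}
The weight $-\partial w/\partial y$ lies between 0 and $1/y$, and its integral is at most 1. So (\ref{eq:ctrunc}) is bounded in modulus by $C(1+\zeta)^{-3/2}$, uniformly in $\zeta_1\ge\zeta$. Since $N(\tau)<\infty$, dominated convergence for $\zeta_1\to\infty$ proves (\ref{eq:rep}).

In the limit the second term on the right-hand side of (\ref{eq:ctrunc}) disappears. This gives $|c|\le k(\zeta)$ for $\zeta\ge3$. On $[0,3]$ the function $h$ is positive and decreasing. So for $\zeta<3$ the part of the last integral that comes from $\zeta<y<3$ lies between 0 and $h(\zeta)$, and again $|c|\le k(\zeta)$.
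\end{proof}

\begin{definition}\label{def:memory}
A worldline has \emph{finite memory} if, for all $\tau$,
\begin{equation}\label{eq:L}
L(\tau)=\int_{\tmin}^\tau K(\zeta)\,|\va'|\,d\tau'<\infty\,.
\end{equation}
\end{definition}

As $L(\tau)\le K(0)\,\Theta(\tmin,\tau)$, this includes all worldlines that are asymptotically inertial in the past. We can now prove the basic estimate of this paper.

\begin{proposition}\label{prop:L1}
On a worldline with finite memory the self-force is finite for all $\tau$, and for $\tau_0<\tau_1$
\begin{equation}\label{eq:L1}
\int_{\tau_0}^{\tau_1}|\fs|\,d\tau\le q^2\Big(K(0)\,\Theta(\tau_0,\tau_1)+L(\tau_0)-L(\tau_1)\Big)\,.
\end{equation}
In particular, (\ref{eq:intro}) holds for every worldline that is asymptotically inertial in the past.
\end{proposition}

\begin{proof}
By (\ref{eq:psibound}), $k(\zeta)\cosh\psi\le CK(\zeta)$ for $\tau'<\tau_*$. For $\tau_*\le\tau'<\tau$ the product $k(\zeta)\cosh\psi$ is bounded. So $N(\tau)<\infty$ and Proposition~\ref{prop:rep} applies. By the first equation in (\ref{eq:dzeta}),
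\begin{equation}\label{eq:key}
k(\zeta)\cosh\psi=-\frac{\partial}{\partial\tau}K(\zeta)\,.
\end{equation}
We integrate (\ref{eq:N}) over $\tau$ and interchange the integrations, the integrand being non-negative. This yields
\begin{eqnarray*}
\fl \int_{\tau_0}^{\tau_1}N\,d\tau=\int_{\tmin}^{\tau_0}\Big(K\big(\zeta(\tau_0,\tau')\big)-K\big(\zeta(\tau_1,\tau')\big)\Big)|\va'|\,d\tau'\\
+\int_{\tau_0}^{\tau_1}\Big(K(0)-K\big(\zeta(\tau_1,\tau')\big)\Big)|\va'|\,d\tau'\,,
\end{eqnarray*}
which is the bracket in (\ref{eq:L1}). For (\ref{eq:intro}), use $L(\tau_0)\le K(0)\,\Theta(-\infty,\tau_0)$ and (\ref{eq:K0}), and let $\tau_0\to-\infty$.
\end{proof}

\subsection*{Example 1: Accelerated helical motion}

Let
\[
\vxi(\tau)=(A\sinh\lambda\tau,\;A\cosh\lambda\tau,\;B\cos\omega\tau,\;B\sin\omega\tau)
\]
with positive constants satisfying $A^2\lambda^2-B^2\omega^2=1$. Then $|\va|$ is constant and
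\[
\zeta^2=4A^2\sinh^2(\lambda\sigma/2)-4B^2\sin^2(\omega\sigma/2)\,.
\]
By (\ref{eq:dzeta}), $\cosh\psi$ grows linearly with $\zeta$, which is the fastest growth permitted by (\ref{eq:psibound}). The worldline is neither bounded away from the past light-cone nor asymptotic to a timelike plane, and Proposition~\ref{prop:half} does not apply. However, $\zeta$ grows exponentially with $\sigma$, so the memory and the self-force are finite.

\section{The self-force for weakly accelerated motion}\label{sec:weak}

Let $\ve_1,\ve_2,\ve_3$ be orthonormal vectors, orthogonal to $\vu$, that are Fermi-Walker transported, $\dot{\ve}_\mu=(\va\cdot\ve_\mu)\,\vu$. In convolutions we identify a vector orthogonal to $\vu(\tau)$ with the triple of its components in this frame. For $\theta=0$ the kernel (\ref{eq:c}) reduces to $c_0(\zeta)$, where
\begin{equation}\label{eq:c0}
c_0(x)=x\int_x^\infty\frac{J_2(y)}{y^2}\,dy\,.
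\end{equation}
This function has a bounded derivative, and $|c_0|\le k$ by (\ref{eq:bounds}). We extend it by zero to $x<0$. The linearized equation of motion is $m\va+q^2c_0*\va=\fe$. It is governed by the Laplace transform $\mu(p)=\int_0^\infty e^{-px}c_0(x)\,dx$. The following proposition is in substance the linear result of \citeasnoun{FrenkelSantos1999}. We give a proof because we need it on the closed half-plane.

\begin{proposition}\label{prop:linear}
If $m\notin[-q^2/2,0]$, the function $m+q^2\mu(p)$ has no zero with $\mathrm{Re}\,p\ge0$. If $-q^2/2<m<0$, it has a real zero $p_0>0$ and no zero on the imaginary axis.
\end{proposition}

\begin{proof}
As $c_0$ is real and integrable, $\mu$ is analytic for $\mathrm{Re}\,p>0$ and continuous up to the imaginary axis. It tends to zero at infinity, and $\mu(\bar p)=\overline{\mu(p)}$. Put $s=\sqrt{1+p^2}$. The Laplace transform of $J_2$ is $(s-p)^2/s$. So the equation $x\,dc_0/dx-c_0=-J_2$ transforms into
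\begin{equation}\label{eq:mu}
\fl \frac{d}{dp}\big(p^2\mu\big)=\frac{p\,(s-p)^2}{s}\,,\qquad\mbox{hence}\qquad
\mu(p)=\frac{2}{3}\,(s-p)-\frac{1}{3(s+1)}\,.
\end{equation}
For $p>0$ we have $0<(s-p)^2/s<1$, so the first equation gives $0<\mu<1/2$. As $\mu(0)=1/2$, the range of $\mu$ on $[0,\infty[$ is $\,]0,1/2]$. On the imaginary axis, $\mathrm{Im}\,\mu(i\omega)=-2\omega/3$ for $0<\omega\le1$, and
\[
\mathrm{Im}\,\mu(i\omega)=-\frac{2\omega}{3}\left(1-\Big(1+\frac{1}{2\omega^2}\Big)\sqrt{1-\frac{1}{\omega^2}}\;\right)<0
\]
for $\omega>1$. By the maximum principle, $\mathrm{Im}\,\mu<0$ in the open first quadrant. So $\mu(p)$ is real only for real $p$, and both claims follow.
\end{proof}

The phase of the Bessel function in (\ref{eq:sf}) drifts away from that of the linear theory in the distant past, however small the acceleration is. The estimates of Section~\ref{sec:finite} show that this does no harm.

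\begin{proposition}\label{prop:rest}
For every $\varepsilon>0$ there are $T>0$ and $\delta>0$ with the following property. If a worldline has finite memory and
\begin{equation}\label{eq:small}
\Theta(\tau-T,\tau)\le\delta\qquad\mbox{for all }\tau\in[\tau_0,\tau_1]\,,
\end{equation}
then the remainder $\vr(\tau)=\fs(\tau)+q^2\int_{\tau_0}^\tau c_0(\tau-\tau')\,\va(\tau')\,d\tau'$ satisfies
\begin{equation}\label{eq:rest}
\int_{\tau_0}^{\tau_1}|\vr|\,d\tau\le q^2\Big(\varepsilon\,\Theta(\tau_0,\tau_1)+L(\tau_0)\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $T_0\ge1$, $T\ge2T_0$ and $\delta\le1$. All constants in this proof are absolute. We insert (\ref{eq:rep}) into $\vr$ and split the range of $\tau'$ into three parts.

By (\ref{eq:bounds}) and (\ref{eq:key}), the part $\tau'<\tau_0$ contributes at most $q^2L(\tau_0)$ to the left-hand side of (\ref{eq:rest}). In the same way, using $\zeta\ge\sigma$ and $|c_0|\le k$, the part with $\tau'\ge\tau_0$ and $\sigma>T_0$ contributes at most $2q^2K(T_0)\,\Theta(\tau_0,\tau_1)$.

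For the remaining part we use the inertial system defined by the tetrad $(\vu,\ve_\mu)$ at $\tau$. Let $\sigma\le T$. By (\ref{eq:small}) and Gronwall's inequality, the tetrad at $\tau'$ differs from the one at $\tau$ by $O(\delta)$. Moreover, $\sigma\le\zeta\le-\vR\cdot\vu\le\sigma\cosh\delta$. It follows that $\vn=\vu+O(\delta)$ and $\cosh\theta=1+O(\delta^2)$. Hence the frame components of $(\vn\wedge\vY)\cdot\vu$ differ from those of $\va'$ by $O(\delta)\,|\va'|$.

Now let $\sigma\le T_0$, so that $\zeta\le T$. For $\zeta\le y\le T$, only instants in $[\tau-T,\tau]$ enter into $w(\zeta,y)$. Thus $\zeta/y\le w\le(\zeta/y)^\lambda$ with some $\lambda\in\;]0,1]$ such that $1-\lambda=O(\delta^2)$. As $z^\lambda-z\le1-\lambda$ on $[0,1]$, we get $w=\zeta/y+O(\delta^2)$. For $y>T$, both $w$ and $\zeta/y$ lie in $[0,1]$. Therefore
\[
\fl |c(\tau,\tau')-c_0(\sigma)|\le|c(\tau,\tau')-c_0(\zeta)|+|c_0(\zeta)-c_0(\sigma)|\le C\big(\delta^2+T^{-1/2}+\delta^2T_0\big)\,.
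\]
So the part with $\tau'\ge\tau_0$ and $\sigma\le T_0$ contributes at most $Cq^2T_0\,(\delta T_0+T^{-1/2})\,\Theta(\tau_0,\tau_1)$. We obtain (\ref{eq:rest}) by choosing first $T_0$ large, then $T$ large and $\delta$ small.
\end{proof}

We shall use two classical theorems on a kernel $g\in L^1(0,\infty)$ with Laplace transform $\hat g$, see Chapter~2 of \citeasnoun{GLS1990}. By Wiener's lemma, if $1+\hat g$ has no zero on the imaginary axis, the map $x\mapsto x+g*x$ on $L^1(\mathbb{R})$ has an inverse $x\mapsto x-\tilde g*x$ with $\tilde g\in L^1(\mathbb{R})$. By the Paley-Wiener theorem, if $1+\hat g$ has no zero in the closed right half-plane, $\tilde g$ vanishes on the negative half-line.

\begin{proposition}\label{prop:weak}
Let $m\notin[-q^2/2,0]$. There are $T,\delta,C_0>0$, depending only on $m$ and $q$, such that every worldline with finite memory that satisfies (\ref{eq:eom}) and (\ref{eq:small}) on $[\tau_0,\tau_1]$ obeys
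\begin{equation}\label{eq:weak}
\Theta(\tau_0,\tau_1)\le C_0\left(\int_{\tau_0}^{\tau_1}|\fe|\,d\tau+q^2L(\tau_0)\right).
\end{equation}
\end{proposition}

\begin{proof}
On $[\tau_0,\tau_1]$ the equation of motion reads $m\va+q^2c_0*\va=\fe+\vr$, with the convolution starting at $\tau_0$. By Proposition~\ref{prop:linear} and the Paley-Wiener theorem,
\[
\Theta(\tau_0,\tau_1)\le C_1\int_{\tau_0}^{\tau_1}|\fe+\vr|\,d\tau\,,
\]
where $C_1$ depends only on $m$ and $q$. Apply Proposition~\ref{prop:rest} with $\varepsilon=1/(2C_1q^2)$ and put $C_0=2C_1$.
\end{proof}

\section{Energy of a charge in straight-line motion}\label{sec:line}

In this section the worldline lies in the $(x^0,x^1)$-plane and is asymptotically inertial in the past. We write $\vu=(\cosh\phi,\sinh\phi)$ and $\vn=(\cosh\alpha,\sinh\alpha)$, and we give the angle $\theta=\phi(\tau')-\alpha$ a sign. Note that $\alpha$ lies between the minimum and the maximum of $\phi$ on $[\tau',\tau]$. The vectors $\va$, $\fs$ and $\fe$ are multiples of $(\sinh\phi,\cosh\phi)$, with coefficients $\dot\phi$, $f^{\mathrm{s}}$ and $f^{\mathrm{e}}$. Equation (\ref{eq:sf}) becomes
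\begin{equation}\label{eq:sf1}
f^{\mathrm{s}}=q^2\int_{-\infty}^\tau\frac{J_2(\zeta)}{\zeta}\,\sinh\theta\;d\tau'
=q^2\int_0^\infty\frac{J_2(\zeta)}{\zeta}\,\tanh\theta\;d\zeta\,.
\end{equation}
This is the formula from which \citeasnoun{GPT2015} deduced finiteness in the planar case. It shows that $|f^{\mathrm{s}}|\le Cq^2$ with an absolute constant.

The following construction has a simple motivation. For a source on a line, a field mode with transverse wave number $k_\perp$ acts like a field in two spacetime dimensions. Its squared mass is $M^2=k_\perp^2$ for the massless field and $M^2=k_\perp^2+1$ for the massive one. In both cases $d^2k_\perp=\pi\,dM^2$. So the negative-energy modes cancel against positive-energy ones, and only positive-energy modes with $0<M<1$ remain. The proofs do not rely on this picture.

In the inertial system with rapidity $\eta$, the particle has the time coordinate and the velocity
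\[
t_\eta=\xi^0\cosh\eta-\xi^1\sinh\eta\,,\qquad v_\eta=\tanh(\phi-\eta)\,,
\]
and $\dot t_\eta=\cosh(\phi-\eta)$. For $0<M<1$ and $\eta\in\mathbb{R}$ we define
\begin{eqnarray}
b=\int_{-\infty}^\tau e^{iM(t_\eta(\tau)-t_\eta(\tau'))}\,\dot v_\eta(\tau')\,d\tau'\,,\label{eq:b}\\
\beta=v_\eta+\tanh\eta=\frac{\sinh\phi}{\cosh\eta\,\cosh(\phi-\eta)}\,,\\
\mathcal{E}(\tau)=\frac{q^2}{2\pi}\int_0^1\!\!\int_{\mathbb{R}}|b-\beta|^2\cosh\eta\;d\eta\,dM\;\ge\;0\,.\label{eq:E}
\end{eqnarray}
Both $b$ and $\beta$ are $O(e^{-2|\eta|})$, uniformly in $M$ and in $\tau\le\tau_1$ for any $\tau_1<\tmax$. So $\mathcal{E}$ is finite.

\begin{proposition}\label{prop:energy}
Along every such worldline, $\dot{\mathcal{E}}=-f^{\mathrm{s}}\sinh\phi$. Hence, where (\ref{eq:eom}) holds, the energy $H=m\cosh\phi+\mathcal{E}$ satisfies $\dot H=f^{\mathrm{e}}\sinh\phi$.
\end{proposition}

\begin{proof}
We first show that
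\begin{equation}\label{eq:modes}
f^{\mathrm{s}}=-\frac{q^2}{\pi}\int_0^1\!\!\int_{\mathbb{R}}M\,\mathrm{Im}\,b\;d\eta\,dM\,.
\end{equation}
For $\mathrm{Im}\,x\ge0$ let
\[
Q(x,\theta)=\frac{1}{2}\int_{\mathbb{R}}e^{ix\cosh\eta}\,\big(\tanh(\theta-\eta)+\tanh(\theta+\eta)\big)\,d\eta\,.
\]
The bracket is $O(e^{-2|\eta|})$, has the sign of $\theta$ and has the integral $4\theta$. So $Q$ is continuously differentiable up to the real $x$-axis, $|Q|\le2|\theta|$, and
\begin{equation}\label{eq:Qtheta}
\partial_\theta Q=\int_{\mathbb{R}}\frac{e^{ix\cosh\eta}}{\cosh^2(\theta-\eta)}\,d\eta\,.
\end{equation}
For $\mathrm{Im}\,x>0$ we may write $Q=\int e^{ix\cosh\eta}\tanh(\theta-\eta)\,d\eta$, and integration by parts turns (\ref{eq:Qtheta}) into $ix\int e^{ix\cosh\eta}\sinh\eta\,\tanh(\theta-\eta)\,d\eta$. Therefore
\begin{equation}\label{eq:Qid}
\fl \frac{\sinh\theta}{x}\,\partial_\theta Q-\cosh\theta\,\partial_xQ
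=-i\int_{\mathbb{R}}e^{ix\cosh\eta}\sinh(\theta-\eta)\,d\eta=i\pi\sinh\theta\;H_1^{(1)}(x)\,.
\end{equation}
Here we have used the representation $\int e^{ix\cosh\eta}\cosh\eta\,d\eta=-\pi H_1^{(1)}(x)$ of the Hankel function, see Section~6.21 of \citeasnoun{Watson1944}. By continuity, the first and the last member of (\ref{eq:Qid}) also agree for real $x>0$, where $\mathrm{Re}\,H^{(1)}_1=J_1$.

From $\partial\vR/\partial\tau'=-\vu'$ we get $\partial\alpha/\partial\tau'=-\sinh\theta/\zeta$. With (\ref{eq:dzeta}) and (\ref{eq:Qid}) it follows that
\[
\frac{\partial}{\partial\tau'}\,\mathrm{Im}\,Q(M\zeta,\theta)=\dot\phi(\tau')\,\mathrm{Im}\,\partial_\theta Q(M\zeta,\theta)+\pi M\sinh\theta\,J_1(M\zeta)\,.
\]
We multiply by $M$ and integrate, first over $0<M<1$ and then over $\tau'<\tau$. The left-hand side gives zero, because $\theta\to0$ at both ends. The last term gives $\pi f^{\mathrm{s}}/q^2$, because $\int_0^1M^2J_1(M\zeta)\,dM=J_2(\zeta)/\zeta$. Finally, $t_\eta(\tau)-t_\eta(\tau')=\zeta\cosh(\eta-\alpha)$, so a shift of $\eta$ by $\alpha$ shows that
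\[
\int_{\mathbb{R}}b\;d\eta=\int_{-\infty}^\tau\dot\phi(\tau')\,\partial_\theta Q(M\zeta,\theta)\,d\tau'\,.
\]
These integrals converge absolutely. This proves (\ref{eq:modes}).

By (\ref{eq:b}), $\partial_\tau(b-\beta)=iM\cosh(\phi-\eta)\,b$. As $\beta$ is real,
\[
\fl \cosh\eta\;\partial_\tau|b-\beta|^2=2M\cosh\eta\,\cosh(\phi-\eta)\,\beta\;\mathrm{Im}\,b=2M\sinh\phi\;\mathrm{Im}\,b\,.
\]
The right-hand side is $O(e^{-2|\eta|})$, so we may differentiate (\ref{eq:E}) under the integral. The claim now follows from (\ref{eq:modes}).
\end{proof}

We next show that bounded energy forces the acceleration to die out. This strategy is taken from the theory of extended charges \cite{KomechSpohn2000}. Here each inertial system controls only the frequencies $M<1$, so we have to let $\eta$ tend to infinity.

\begin{proposition}\label{prop:relax}
Let $m>0$. If such a worldline solves (\ref{eq:eom}) for $\tau\ge0$ and $\int_0^{\tmax}|f^{\mathrm{e}}|\,d\tau<\infty$, then $\tmax=\infty$ and, for every $T>0$, $\Theta(\tau-T,\tau)\to0$ for $\tau\to\infty$.
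\end{proposition}

\begin{proof}
By Proposition~\ref{prop:energy}, $|\dot H|\le|f^{\mathrm{e}}|\,H/m$. So $H$ is bounded, and hence so are $\phi$ and $\mathcal{E}$. In particular $\tmax=\infty$. As $\beta=O(e^{-2|\eta|})$ now holds uniformly in $\tau$,
\begin{equation}\label{eq:bL2}
\sup_{\tau\ge0}\int_0^1\!\!\int_{\mathbb{R}}|b|^2\,d\eta\,dM<\infty\,.
\end{equation}
By (\ref{eq:eom}) and (\ref{eq:sf1}), $\dot\phi$ is the sum of a bounded and an integrable function on $\mathbb{R}$. So $\phi$ is uniformly continuous, with a bounded modulus of continuity $\Omega$.

We regard $v_\eta$ as a function of $t=t_\eta\in\mathbb{R}$. Then $|b|$ is the modulus of the Fourier transform, at frequency $M$, of the real function $g_{\eta,\tau}$ that equals $dv_\eta/dt$ for $t<t_\eta(\tau)$ and vanishes otherwise. Fix a real Schwartz function $\chi$ with $\int\chi\,dt=1$ whose Fourier transform is supported in $[-1,1]$. By Plancherel's theorem,
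\[
\int_{\mathbb{R}}|\chi*g_{\eta,\tau}|^2\,dt\le C\int_0^1|b|^2\,dM\,.
\]
As $v_\eta$ is bounded, integration by parts shows that $\chi*g_{\eta,\tau}$ converges pointwise to $d(\chi*v_\eta)/dt$ for $\tau\to\infty$. By (\ref{eq:bL2}) and Fatou's lemma, this derivative is square integrable for almost all $\eta$. For these $\eta$, the oscillation (supremum minus infimum) of $\chi*v_\eta$ over an interval of bounded length tends to zero as the interval moves to $+\infty$.

Let $\eta\ge0$. Since $\phi$ is bounded, $e^{-\eta}\cosh(\phi-\eta)$ lies between two positive constants that are independent of $\eta$. So differences of $t_\eta$ are comparable to $e^{\eta}$ times differences of $\tau$, and differences of $v_\eta$ are comparable to $e^{-2\eta}$ times differences of $\phi$. It follows that
\[
e^{2\eta}\sup|\chi*v_\eta-v_\eta|\le C\int_{\mathbb{R}}|\chi(t)|\;\Omega\big(Ce^{-\eta}|t|\big)\,dt\,,
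\]
and the right-hand side tends to zero for $\eta\to\infty$. Hence, for every interval $I$,
\begin{equation}\label{eq:osc}
\mathrm{osc}_I\,\phi\le Ce^{2\eta}\,\mathrm{osc}_{t_\eta(I)}(\chi*v_\eta)+d(\eta)\,,\qquad\lim_{\eta\to\infty}d(\eta)=0\,,
\end{equation}
with $d$ independent of $I$. We take $I=[\tau-T,\tau]$, let $\tau\to\infty$, and then let $\eta\to\infty$ through the admissible values. This shows that $\mathrm{osc}_{[\tau-T,\tau]}\,\phi\to0$ for every $T$.

As $\sigma\le\zeta$, we have $|\theta|\le\mathrm{osc}_{[\tau-\zeta,\tau]}\,\phi$, which tends to zero for each fixed $\zeta$. By dominated convergence in (\ref{eq:sf1}), $f^{\mathrm{s}}\to0$. Therefore $m\,\Theta(\tau-T,\tau)\le\int_{\tau-T}^\tau(|f^{\mathrm{s}}|+|f^{\mathrm{e}}|)\,d\tau'\to0$.
\end{proof}

\section{Absence and existence of run-away solutions}\label{sec:runaway}

We return to worldlines in four-dimensional spacetime and prove the main results.

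\begin{proposition}\label{prop:main}
Assume that a worldline solves (\ref{eq:eom}) for $\tau\ge0$ and that
\[
\Theta_-=\Theta(\tmin,0)<\infty\,,\qquad P=\int_0^{\tmax}|\fe|\,d\tau<\infty\,.
\]
Then it is asymptotically inertial in the future, and $\fs(\tau)\to0$ for $\tau\to\infty$, in each of the following cases.
\begin{itemize}
\item[(a)] $|m|\ge5q^2/2$. In this case
\begin{equation}\label{eq:heavy}
\Theta(0,\infty)\le\frac{P+q^2K(0)\,\Theta_-}{|m|-q^2K(0)}\,.
\end{equation}
\item[(b)] $m>0$ and the worldline lies in a two-dimensional timelike plane.
\item[(c)] $m\notin[-q^2/2,0]$ and $\Theta_-+P\le\delta_0$. In this case $\Theta(0,\infty)\le C(\Theta_-+P)$. The positive constants $\delta_0$ and $C$ depend only on $m$ and $q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By (\ref{eq:eom}) and (\ref{eq:L1}), for all $0<\tau_1<\tmax$,
\[
|m|\,\Theta(0,\tau_1)\le P+q^2K(0)\,\Theta(0,\tau_1)+q^2L(0)\,.
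\]
As $\Theta(0,\tau_1)$ is finite, (\ref{eq:K0}) and $L(0)\le K(0)\,\Theta_-$ give (\ref{eq:heavy}).

(b) Take $T$, $\delta$ and $C_0$ from Proposition~\ref{prop:weak}. By Proposition~\ref{prop:relax} there is a $\tau_0\ge0$ such that (\ref{eq:small}) holds for all $\tau_1>\tau_0$. Then (\ref{eq:weak}) gives $\Theta(\tau_0,\infty)\le C_0\big(P+q^2L(\tau_0)\big)<\infty$.

(c) With the same constants, choose $\delta_0$ so small that the assumption implies
\[
\Theta_-+C_0\big(P+q^2K(0)\,\Theta_-\big)<\delta\,.
\]
As long as $\Theta(-\infty,\tau_1)\le\delta$, condition (\ref{eq:small}) holds on $[0,\tau_1]$. Then (\ref{eq:weak}) gives $\Theta(0,\tau_1)\le C_0\big(P+q^2K(0)\,\Theta_-\big)$, and thus $\Theta(-\infty,\tau_1)<\delta$. By continuity in $\tau_1$, these inequalities hold for all $\tau_1<\tmax$.

In all three cases $|\va|$ is integrable over $\mathbb{R}$. So $\vu$, and with it $\vn$, stays in a compact set, and $\cosh\psi$ is bounded. By Proposition~\ref{prop:rep}, $|\fs(\tau)|\le C\int_{-\infty}^\tau(1+\sigma)^{-3/2}|\va'|\,d\tau'$, which tends to zero by dominated convergence.
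\end{proof}

The condition on $P$ can often be checked without knowing the solution. For the Lorentz force of external fields $\vec E,\vec B$ one has $|\fe|\,d\tau\le|q|\,(|\vec E|+|\vec B|)\,dt$. So $P$ is finite for any bounded field that acts for a finite time, however strong it is.

We now turn to the force-free equation.

\begin{proposition}\label{prop:free}
(a) Let $m\notin[-q^2/2,0]$. If a worldline is asymptotically inertial in the past and solves $m\va=\fs$ for all $\tau\le\tau_1$, then it is a straight line for $\tau\le\tau_1$.

(b) Let $-q^2/2<m<0$. Then there is a worldline that solves $m\va=\fs$ for all $\tau$ and is asymptotically inertial in the past, but not in the future.
\end{proposition}

\begin{proof}
(a) We repeat the proof of Proposition~\ref{prop:main}(c) on an interval $[\tau_0,\tau_1]$, with $P=0$. If $\tau_0$ is sufficiently early, this gives $\Theta(\tau_0,\tau_1)\le C\,\Theta(-\infty,\tau_0)$. The right-hand side tends to zero for $\tau_0\to-\infty$.

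(b) We use the notation of Section~\ref{sec:line} and write $\|\cdot\|$ for the norm of $L^1(\mathbb{R})$. Let $\Lambda x=mx+q^2c_0*x$. By Proposition~\ref{prop:linear} and Wiener's lemma, $\|x\|\le C_1\|\Lambda x\|$ for some $C_1$. Let $p_0>0$ be the zero from Proposition~\ref{prop:linear}. Define $\varepsilon$ by $C_1q^2\varepsilon=e^{-p_0}/4$, and take $\delta$ from Proposition~\ref{prop:rest}.

We first show that arbitrarily weak pushes have a finite effect. Let the particle be at rest for $t\le0$, with $\tau=0$ at $t=0$, and apply an electric field of strength $1/(jq)$ along the $x^1$-axis for $0\le t\le1$, where $j\in\mathbb{N}$. The solution exists by Proposition~\ref{prop:cauchy} in the Appendix, and it stays on the axis by uniqueness and rotational symmetry. The force $f^{\mathrm{e}}\ge0$ is supported in $0\le\tau\le1$, and its integral $P_j$ satisfies $0<P_j\le1/j$.

Suppose that $\Theta(0,\tmax)\le\delta$. Then $\tmax=\infty$ and $\Lambda\dot\phi=f^{\mathrm{e}}+r$, where all terms vanish for $\tau<0$. By Proposition~\ref{prop:rest}, $\|r\|\le q^2\varepsilon\|\dot\phi\|$. Hence $\|\dot\phi\|\le2C_1P_j$ and $\|r\|\le e^{-p_0}P_j/2$. The Laplace transform of $\Lambda\dot\phi$ vanishes at $p_0$, whereas that of $f^{\mathrm{e}}+r$ is at least $e^{-p_0}P_j/2$. This is a contradiction. So there is a $\tau_j$ with $\Theta(0,\tau_j)=\delta$.

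We now pass to the limit $j\to\infty$. Put $\phi_j(\tau)=\phi(\tau+\tau_j)$ for $\tau\le0$. Let $a_j=\dot\phi_j$ for $\tau\le0$ and $a_j=0$ for $\tau>0$, so that $\|a_j\|=\delta$. For $\tau<0$, $\Lambda a_j$ is the translate of $f^{\mathrm{e}}+r$. For $\tau>0$, $|\Lambda a_j|\le q^2\,k*|a_j|$. Therefore
\[
\delta\le C_1P_j+\frac{\delta}{4}+C_1q^2\int_{-\infty}^0K(|\tau|)\,|a_j|\,d\tau\,.
\]
Choose $T_1$ with $C_1q^2K(T_1)\le1/4$. Then, for all large $j$,
\begin{equation}\label{eq:nontrivial}
\int_{-T_1}^0|a_j|\,d\tau\ge\frac{\delta}{4\,C_1q^2K(0)}\,.
\end{equation}
We have $|\phi_j|\le\delta$, and the $a_j$ are uniformly bounded by (\ref{eq:eom}) and (\ref{eq:sf1}). So a subsequence of $\phi_j$ converges locally uniformly on $]-\infty,0]$. From now on $\phi$ denotes the limit. The first integrand in (\ref{eq:sf1}) converges pointwise and is bounded by $C(1+\sigma)^{-3/2}$. Hence $ma_j$ converges, boundedly and almost everywhere, to the self-force of $\phi$. It follows that $m\dot\phi=f^{\mathrm{s}}$ for $\tau\le0$. By (\ref{eq:nontrivial}), $\phi$ is not constant, and by Fatou's lemma $\Theta(-\infty,0)\le\delta$. Proposition~\ref{prop:cauchy} continues this force-free solution to the future.

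Suppose, finally, that it is asymptotically inertial in the future, with $\phi\to\phi_+$. Choose the inertial system such that $\phi\to0$ in the past. Then $\mathcal{E}\to0$ in the past, and $H=m$ for all $\tau$ by Proposition~\ref{prop:energy}. For $\tau\to\infty$, $e^{-iMt_\eta}\,b$ converges to the Fourier transform $b_\infty(M,\eta)$ of $dv_\eta/dt$, uniformly in $M$ and with a bound $Ce^{-2|\eta|}$. By the Riemann-Lebesgue lemma in the variable $M$, the mixed term in (\ref{eq:E}) tends to zero. Using the elementary integral
\[
\int_{\mathbb{R}}\frac{d\eta}{\cosh\eta\,\cosh^2(\phi-\eta)}=\frac{\pi}{1+\cosh\phi}
\]
for the term with $\beta^2$, we find that $H=m$ becomes
\[
\Big(m+\frac{q^2}{2}\Big)(\cosh\phi_+-1)+\frac{q^2}{2\pi}\int_0^1\!\!\int_{\mathbb{R}}|b_\infty|^2\cosh\eta\;d\eta\,dM=0\,.
\]
As $m+q^2/2>0$, this implies $b_\infty=0$ for $0<M<1$. So $\chi*v_\eta$ is constant for all $\eta$. Inequality (\ref{eq:osc}) holds for any bounded and uniformly continuous $\phi$, and it now shows that $\phi$ is constant. This is a contradiction.
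\end{proof}

Part (a) excludes both self-acceleration and pre-acceleration for every $m>0$, without any symmetry or smallness assumption. The solutions of part (b) satisfy $|\fs|=|m|\,|\va|$ with $|m|$ arbitrarily close to $q^2/2$. So the best possible numerical constant in (\ref{eq:intro}) lies between $1/2$ and $5/2$.

\subsection*{Example 2: Uniformly accelerated motion}

For hyperbolic motion, \citeasnoun{Zayats2014} found $\fs=-q^2x\,I_1(x)K_1(x)\,\va$, where $x=1/|\va|$ and $I_1$, $K_1$ are the modified Bessel functions. The factor $xI_1(x)K_1(x)$ runs from 0 to $1/2$. So for each $m$ with $-q^2/2<m<0$ there is a force-free hyperbolic motion. This is the same mass interval as in Proposition~\ref{prop:free}(b). The hyperbolic solution, however, has been accelerating at the same rate forever. It does not show that a particle can leave a state of uniform motion.

\section{Conclusions}\label{sec:con}

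We have shown that the Bopp-Podolsky self-force is bounded by the acceleration in the integrated sense of (\ref{eq:intro}), with a constant that is independent of the worldline. It is finite for all worldlines with finite memory, and for all worldlines with $\cosh\psi=O(\zeta^\nu)$ and $\nu<1/2$. This exponent is sharp.

For worldlines that are asymptotically inertial in the past, Proposition~\ref{prop:free} answers the question of \citeasnoun{GPT2015} about the force-free equation for every non-zero bare mass other than $-q^2/(2\ell)$. Run-away solutions exist exactly if $-q^2/(2\ell)<m<0$. For a particle with positive total mass $\hat m=m+q^2/(2\ell)$ this means $\ell<q^2/(2\hat m)$. So the threshold that \citeasnoun{FrenkelSantos1999} found in the linear approximation is exact in the relativistic theory. Proposition~\ref{prop:main} shows in addition that a disturbed particle attains a final velocity, as \citeasnoun{Baza2019} had hoped. No restriction on the size of the disturbance is needed if $|m|\ge5q^2/(2\ell)$, or if $m>0$ and the motion is along a line.

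We have not decided what happens after a large non-rectilinear disturbance if $0<m<5q^2/(2\ell)$. The cancellation of negative-energy modes in Section~\ref{sec:line} uses two transverse directions, and we do not know a substitute for it. Proposition~\ref{prop:weak} shows that a run-away solution in this range could not be a slow one, since it would have $\Theta(\tau-T,\tau)>\delta$ at arbitrarily late times. The borderline mass $m=-q^2/(2\ell)$, and large disturbances for $-5q^2/(2\ell)<m<-q^2/(2\ell)$, are also left open.

\section*{Appendix}

We first prove (\ref{eq:K0}). Interchanging the integrations in (\ref{eq:k}) gives
\[
K(0)=\int_0^\infty|h|\,dx+\int_3^\infty|h|\,dx=2\int_0^\infty|h|\,dx-\int_0^3h\,dx\,.
\]
By the Cauchy-Schwarz inequality and the Weber-Schafheitlin integral, see Section~13.41 of \citeasnoun{Watson1944},
\begin{eqnarray*}
\fl \left(\int_0^\infty|h|\,dx\right)^2\le\int_0^\infty J_1(x)^2\big(x^{-2}+x^{-1/2}\big)\,dx\;\int_0^\infty\frac{dx}{1+x^{3/2}}\\
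=\left(\frac{4}{3\pi}+\frac{\Gamma(1/2)\,\Gamma(5/4)}{\sqrt2\;\Gamma(3/4)^2\,\Gamma(7/4)}\right)\frac{4\pi}{3\sqrt3}\,.
\end{eqnarray*}
This is less than $(0.425+0.824)\times2.419<(7/4)^2$. On $[0,3]$ the power series of $h$ is alternating, and its terms decrease from the second one on. Hence
\[
\int_0^3h\,dx\ge\int_0^3\Big(\frac{1}{2}-\frac{x^2}{16}+\frac{x^4}{384}-\frac{x^6}{18432}\Big)dx>1\,.
\]
Together these estimates give $K(0)<7/2-1=5/2$.

Global existence for a single particle is due to \citeasnoun{Baza2019}. For completeness we give a short proof of the version used above, which allows either sign of $m$ and fields that are discontinuous in time.

\begin{proposition}\label{prop:cauchy}
Let the motion $\vec x(t)$ be prescribed for $t\le0$, with velocity $|\vec v|\le v_0<1$. Let $\fe$ be the Lorentz force of a measurable external field that is bounded and Lipschitz continuous in $\vec x$, uniformly on bounded time intervals. Then there is a unique continuation to all $t\ge0$ that solves (\ref{eq:eom}). Its 4-velocity is locally Lipschitz continuous for $t\ge0$.
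\end{proposition}

\begin{proof}
Let $\vec u$ be the spatial part of $\vu$. The velocity $\vec v=\vec u/\sqrt{1+|\vec u|^2}$ is a Lipschitz function of $\vec u$ with $|\vec v|<1$. The equation of motion is equivalent to $m\,d\vec u/dt=q(\vec E+\vec v\times\vec B)$, where the field is the sum of the external field and of
\[
q\int_{-\infty}^tG(\zeta^2)\;\vR\wedge\big(1,\vec v(t')\big)\,dt'\,,\qquad G(z)=J_2(\sqrt z)/z\,.
\]
The function $G$ is entire, with $G=O(z^{-5/4})$ and $dG/dz=O(z^{-7/4})$ for $z\to+\infty$. Fix $t_1>0$ and let $0\le t\le t_1$.

The position $\vec x(t)$ lies in the ball $|\vec x-\vec x(0)|\le t$. On this ball, $\zeta^2\ge(1-v_0^2)\,t'^2$ for $t'\le0$. So the integrand and its gradient with respect to $\vec x(t)$ are $O\big((1+|t'|)^{-3/2}\big)$ for $t'\le0$. For $0\le t'\le t$, the integrand is a smooth function of $\vR$ and $\vec v(t')$, which range over a bounded set.

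Consequently, the force at time $t$ is bounded and depends Lipschitz continuously on $\vec u$ in the supremum norm over $[0,t]$. The constants depend on $t_1$ but not on $\vec u$. So Picard iteration converges on all of $[0,t_1]$, and Gronwall's inequality gives uniqueness. As $t_1$ was arbitrary, the claim follows.
\end{proof}

\References

\harvarditem{Baza et~al.}{2019}{Baza2019}
Baza A, DeLeon A, Harb A, Hoang V \harvardand\ Radosz M 2019 Radiation reaction in higher-order electrodynamics, arXiv:1902.06386

\harvarditem{Bopp}{1940}{Bopp1940}
Bopp F 1940 {\em Annalen der Physik} {\bf 430}~345--384

\harvarditem{Carley \harvardand\ Kiessling}{2023}{CarleyKiessling2023}
Carley H~K \harvardand\ Kiessling M~K-H 2023 arXiv:2303.01720

\harvarditem{Dirac}{1938}{Dirac1938}
Dirac P~A~M 1938 {\em Proc. Roy. Soc. London} {\bf A 167}~148--169

\harvarditem{Frenkel \harvardand\ Santos}{1999}{FrenkelSantos1999}
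Frenkel J \harvardand\ Santos R~B 1999 {\em Int. J. Modern Phys.} {\bf B 13}~315--324

\harvarditem{Gratus et~al.}{2015}{GPT2015}
Gratus J, Perlick V \harvardand\ Tucker R~W 2015 {\em J. Phys. A} {\bf 48}~435401, arXiv:1502.01945

\harvarditem{Gripenberg et~al.}{1990}{GLS1990}
Gripenberg G, Londen S-O \harvardand\ Staffans O 1990 {\em Volterra Integral and Functional Equations} (Cambridge: Cambridge University Press)

\harvarditem{Kiessling}{2019}{Kiessling2019}
Kiessling M~K-H 2019 {\em Phys. Rev.} {\bf D 100}~065012, arXiv:1907.11239

\harvarditem{Kiessling \harvardand\ Tahvildar-Zadeh}{2019}{KTZ2019}
Kiessling M~K-H \harvardand\ Tahvildar-Zadeh A~S 2019 arXiv:1906.00308

\harvarditem{Komech \harvardand\ Spohn}{2000}{KomechSpohn2000}
Komech A \harvardand\ Spohn H 2000 {\em Commun. Partial Diff. Eq.} {\bf 25}~559--584

\harvarditem{Land{\'e} \harvardand\ Thomas}{1941}{LandeThomas1941}
Land{\'e} A \harvardand\ Thomas L~H 1941 {\em Phys. Rev.} {\bf 60}~514--523

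\harvarditem{McGuigan \harvardand\ Kiessling}{2025}{McGuiganKiessling2025}
McGuigan R~J \harvardand\ Kiessling M~K-H 2025 arXiv:2506.08799

\harvarditem{Podolsky}{1942}{Podolsky1942}
Podolsky B 1942 {\em Phys. Rev.} {\bf 62}~68--71

\harvarditem{Spohn}{2004}{Spohn2004}
Spohn H 2004 {\em Dynamics of Charged Particles and their Radiation Field} (Cambridge: Cambridge University Press)

\harvarditem{Watson}{1944}{Watson1944}
Watson G~N 1944 {\em A Treatise on the Theory of Bessel Functions} 2nd edn (Cambridge: Cambridge University Press)

\harvarditem{Zayats}{2014}{Zayats2014}
Zayats A~E 2014 {\em Ann. Phys. (NY)} {\bf 342}~11--20

\endrefs

\end{document}
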